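\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\bf A SHORT PROOF OF DUBININ'S INEQUALITY\\
FOR A POLYNOMIAL ON A LEMNISCATE COMPONENT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Dubinin proved that a polynomial $P$ of degree at most $n$
satisfies $|(z-a)P'(z)/P(z)|\leq n$ on the component of
$\{z:|P(z)|\leq1\}$ around its zero $a$, provided that $P$ vanishes
at each of its critical points in that component. We derive this
from the maximum principle and one contour integral computed in two
ways. The same argument lowers the bound to $\sqrt{mn}$, where $m$
is the multiplicity of $a$. Bibliography: 10 titles.}

\begin{center}
{\bf\Large Introduction}
\end{center}

Sheil-Small [1, 10.3.2] asked in what neighborhood of the origin an
inverse branch $f$, $f(0)=0$, of a rational function of degree $n$
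satisfies ${\rm Re}\,(wf'(w)/f(w))\geq1/n$. In connection with this
question, Dubinin [2] established inequality (1) below for
polynomials. The purpose of this note is to give a short proof of
it. The proof yields the stronger inequality (2) with no extra work.

\medskip
\textbf{Theorem.} \textit{Suppose that $P$ is a nonconstant
polynomial of degree at most $n$, that $E$ is a connected component
of $\{z:|P(z)|\leq1\}$, and that every critical point of $P$ in $E$
is a zero of $P$. Then $P$ vanishes at exactly one point $a\in E$,
and}
\[
\left|\frac{(z-a)P'(z)}{P(z)}\right|\leq n,
\qquad z\in E\setminus\{a\}.\tag{1}
\]
\textit{More precisely, if the zero $a$ has multiplicity $m$, then}
\[
\left|\frac{(z-a)P'(z)}{P(z)}\right|\leq\sqrt{mn},
\qquad z\in E\setminus\{a\}.\tag{2}
\]
\textit{For $P(z)=c(z-a)^n$, $c\neq0$, inequality {\rm(1)} is an
equality at every point. For all other polynomials it is strict at
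every point.}
\medskip

When $a$ is a simple zero, (2) says that the inverse branch $f$ with
$f(0)=a$ satisfies $|wf'(w)/(f(w)-a)|\geq1/\sqrt n$ in the unit
disk. The bound obtained in [2] is $1/n$.

The geometry behind the proof is as follows. Consider the level curve
of $|P|$ through $z$. Let $\omega_a$ and $\omega_\infty$ be the
arc-length densities at $z$ of its harmonic measures seen from $a$
and from $\infty$, each normalized to have mass $2\pi$. We shall
show, in the language of conformal maps, that
\[
\left|\frac{P'(z)}{P(z)}\right|=m\,\omega_a,\qquad
\left|\frac{P'(z)}{P(z)}\right|\leq n\,\omega_\infty,\qquad
\omega_a\,\omega_\infty\leq\frac1{|z-a|^2}.
\]
These three relations multiply to give (2). The hypothesis on the
critical points is responsible for the first one, and an example in
[2] shows that it cannot be dropped from the theorem. The third
relation holds for every analytic Jordan curve surrounding $a$.

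The estimate of the polar derivative $D_aP=nP-(z-a)P'$ given in [2]
improves accordingly.

\medskip
\textbf{Corollary.} \textit{In the setting of the theorem, at each
point $z\in E$ where $P(z)>0$ we have}
\[
{\rm Re}\,D_aP(z)\geq(n-\sqrt{mn})\,P(z)\geq0.
\]

Two lemmas are proved in \S1, and the theorem in \S2. The proof of
(1) in [2], the only earlier one known to me, cuts ring domains out
of the Riemann surface of $P^{-1}$, applies Steiner symmetrization to
a condenser potential on each of them, compares the resulting
Dirichlet integrals, and passes to the asymptotics of capacities.
None of these steps is needed here.

The tools that replace them are classical. The estimate of $P$
outside the level curve is the Bernstein--Walsh lemma [3, \S5.5].
Lemma 2 is an application of Lebedev's area method for nonoverlapping
domains [4], and inequality (4) in its proof is of the Grunsky type
studied for pairs of functions by Aharonov [5] and Hummel [6]. No
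novelty is claimed for these tools, and both are proved below. Jatar
and Ng [7, \S2.2] also compose $P$ with the exterior conformal map of
a lemniscate component, in order to estimate its capacity. Further
inequalities under the hypothesis of the theorem appear in Dubinin's
paper [8]. I have not seen its full text, so I make no claim of
priority for (2).

\begin{center}
{\bf\Large \S1. Auxiliary assertions}
\end{center}

The first lemma is the standard description of the component $E$.

\medskip
{\bf Lemma 1.} {\it Under the hypotheses of the theorem, there are an
integer $m\geq1$ and a function $\varphi$, holomorphic and univalent
in a neighborhood of the disk $|w|\leq1$, such that $\varphi$ maps
this disk onto $E$ and $P(\varphi(w))=w^m$. In particular,
$a=\varphi(0)$ is the only zero of $P$ in $E$, and its multiplicity
is $m$.}
\smallskip

{\it Proof.} For $R>1$, let $G_R$ be the component of
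$\{z:|P(z)|<R\}$ containing $E$. The intersection of the nested
continua $\overline{G}_R$ is connected and lies in
$\{z:|P(z)|\leq1\}$, so it equals $E$. Hence we can fix $R>1$ such
that $G_R$ contains none of the finitely many critical points lying
outside $E$. Then $P$ is a proper map of $G_R$ onto the disk of
radius $R$ about $0$, and it is unbranched except over $0$. By the
classification of the coverings of a punctured disk, such a map is a
power in a suitable conformal coordinate [9, Theorems 5.10 and 5.11].
That is, $P(\varphi(w))=w^m$ for some $m\geq1$ and some conformal map
$\varphi$ of $|w|<R^{1/m}$ onto $G_R$. The image of $|w|\leq1$ is a
connected subset of $\{z:|P(z)|\leq1\}$ containing $E$, so it equals
$E$. The lemma is proved.

\medskip
Now let $f$ be any function holomorphic and univalent in a
neighborhood of the disk $|w|\leq1$, with
\[
f(0)=0,\qquad f(1)=1.
\]
The image of the unit circle under $f$ is an analytic Jordan curve
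$\Gamma$. Let $g$ be the conformal map of $|w|>1$ onto the exterior
of $\Gamma$ with
\[
g(\infty)=\infty,\qquad g(1)=1.
\]
Since $\Gamma$ is analytic, $g$ extends conformally across the unit
circle by reflection [10, \S3.1]. Both $f(e^{i\theta})$ and
$g(e^{i\theta})$, $0\leq\theta\leq2\pi$, traverse $\Gamma$ once
counterclockwise. Comparing their tangent vectors at $\theta=0$, we
get
\[
g'(1)/f'(1)>0.\tag{3}
\]

{\bf Lemma 2.} {\it The maps $f$ and $g$ satisfy
$|f'(1)g'(1)|\geq1$.}
\smallskip

{\it Proof.} Fix $0<r<1$. On the complement of the arc $f([0,r])$,
which lies inside $\Gamma$, take the holomorphic branch
\[
L(z)=\log\left(1-\frac{f(r)}{z}\right),\qquad L(\infty)=0.
\]
We expand $L$ in the two parametrizations of $\Gamma$. First,
\[
L(g(w))=\sum_{k\geq1}c_kw^{-k},\qquad |w|\geq1.
\]
Second, by the univalence of $f$, the expression in square brackets
in
\[
1-\frac{f(r)}{f(w)}=\left(1-\frac rw\right)
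\left[\frac{f(w)-f(r)}{w-r}\cdot\frac{w}{f(w)}\right]
\]
is holomorphic and has no zeros in $|w|\leq1$. It therefore has a
holomorphic logarithm there, and
\[
L(f(w))=-\sum_{k\geq1}\frac{r^k}{k}\,w^{-k}+\sum_{k\geq0}b_kw^k,
\qquad |w|=1.
\]
If $h(w)=\sum_{k\in\mathbb Z}h_kw^k$ is holomorphic near the unit
circle, then termwise integration gives
$\frac1{2\pi i}\int_{|w|=1}\overline h\,dh
=\sum_{k\in\mathbb Z}k|h_k|^2$.
Applying this to $L\circ g$ and to $L\circ f$, we obtain
\[
\sum_{k\geq1}k|c_k|^2
=-\frac1{2\pi i}\int_\Gamma\overline L\,dL
=\sum_{k\geq1}\frac{r^{2k}}k-\sum_{k\geq1}k|b_k|^2
\leq\log\frac1{1-r^2}.
\]
Hence, for $0<s<1$,
\[
2|L(g(1/s))|\leq\sum_{k\geq1}2|c_k|s^k
\leq\sum_{k\geq1}\left(k|c_k|^2+\frac{s^{2k}}k\right)
\leq\log\frac1{(1-r^2)(1-s^2)}.
\]
Since $|e^L|\geq e^{-|L|}$, it follows that
\[
\left|1-\frac{f(r)}{g(1/s)}\right|^2\geq(1-r^2)(1-s^2).\tag{4}
\]
Put $\alpha=|f'(1)|$ and $\beta=|g'(1)|$, take $r=1-\beta t$ and
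$s=1-\alpha t$, and let $t\downarrow0$. Each of the points $f(r)$ and
$g(1/s)$ is at distance $\alpha\beta t+O(t^2)$ from $1$. So the left
side of (4) is at most $4\alpha^2\beta^2t^2+O(t^3)$, while the right
side equals $4\alpha\beta t^2+O(t^3)$. Thus $\alpha\beta\geq1$, and
the lemma is proved.

\begin{center}
{\bf\Large \S2. Proof of the theorem}
\end{center}

Take $\varphi$, $a$ and $m$ from Lemma 1. Any point
$z_0\in E\setminus\{a\}$ has the form $z_0=\varphi(w_0)$ with
$0<|w_0|\leq1$. Set
\[
Q(z)=\frac{P(a+(z_0-a)z)}{P(z_0)},\qquad
f(w)=\frac{\varphi(w_0w)-a}{z_0-a}.
\]
The quantity to be estimated is $Q'(1)=(z_0-a)P'(z_0)/P(z_0)$. The
function $f$ is of the kind considered in \S1; let $\Gamma$ and $g$
be the corresponding curve and exterior map. Since $Q(f(w))=w^m$, we
have $Q(1)=1$, $|Q|=1$ on $\Gamma$, and
\[
Q'(1)f'(1)=m.\tag{5}
\]

Because $\deg Q\leq n$, the function $Q(g(w))/w^n$ is holomorphic in
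$|w|\geq1$, including the point at infinity. Its modulus on the unit
circle is $1$. By the maximum principle,
${\rm Re}\,Q(g(x))\leq x^n$ for real $x\geq1$, with equality at
$x=1$. Differentiating at $x=1$ gives
${\rm Re}\,[Q'(1)g'(1)]\leq n$. By (3) and (5), the number
$Q'(1)g'(1)$ is positive, so
\[
0<Q'(1)g'(1)\leq n.\tag{6}
\]
Lemma 2, together with (5) and (6), now yields
\[
|Q'(1)|^2\leq|Q'(1)f'(1)|\cdot|Q'(1)g'(1)|\leq mn.
\]
This is (2), and (1) follows because $m\leq n$. Equality in (1) at
even one point forces $m=n$, that is, $P(z)=c(z-a)^n$. For this
polynomial, $(z-a)P'(z)/P(z)\equiv n$. The proof is complete.

\begin{center}
{\bf\Large References}
\end{center}

\begin{enumerate}
\item T. Sheil-Small, {\it Complex Polynomials}, Cambridge Univ.
Press, Cambridge (2002).
\item V. N. Dubinin, ``On the lemniscate components containing no
critical points of a polynomial except for its zeros'',
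{\it Zap. Nauchn. Sem. POMI}, {\bf 383}, 77--85 (2010); English
transl.: {\it J. Math. Sci.}, {\bf 178}, No. 2, 158--162 (2011);
arXiv:1204.1404.
\item T. Ransford, {\it Potential Theory in the Complex Plane},
Cambridge Univ. Press, Cambridge (1995).
\item N. A. Lebedev, {\it The Area Principle in the Theory of
Univalent Functions} [in Russian], Nauka, Moscow (1975).
\item D. Aharonov, ``A generalization of a theorem of J. A.
Jenkins'', {\it Math. Z.}, {\bf 110}, 218--222 (1969).
\item J. A. Hummel, ``Inequalities of Grunsky type for Aharonov
pairs'', {\it J. Analyse Math.}, {\bf 25}, 217--257 (1972).
\item A. Jatar and T. W. Ng, ``Smale's mean value conjecture and its
dual conjecture for complex polynomials'', arXiv:2608.27047 (2026).
\item V. N. Dubinin, ``Some inequalities for polynomials and rational
functions associated with a lemniscate'', {\it Zap. Nauchn. Sem.
POMI}, {\bf 404}, 83--99 (2012); English transl.:
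{\it J. Math. Sci.}, {\bf 193}, No. 1, 45--54 (2013).
\item O. Forster, {\it Lectures on Riemann Surfaces}, Springer,
New York (1981).
\item Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps},
Springer, Berlin (1992).
\end{enumerate}

\end{document}
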